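\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Special function identities from nets of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clingher, Doran and Malmendier interpreted Bailey's factorization of Appell's series $F_2$ as an equality of periods on a generalized Kummer surface, for rational parameters subject to inequalities and coprimality conditions. We remove these restrictions and show that the factorization is induced by one algebraic correspondence, independent of the parameters, which gives an isomorphism of Chow motives. The correspondence comes from the Regge symmetry of a net of conics. It yields a transformation formula in five variables, a three-variable extension of Bailey's factorization, and the Tate conjecture for the associated surfaces. Conversely, we determine all rational parameters for which the Hodge structure of $F_2$ can be obtained from curves.
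\end{abstract}

\subjclass[2020]{14C15, 14D07, 33C65}
\maketitle

\section{Introduction}

Clausen's formula expresses certain series ${}_3F_2$ as squares of Gauss' function ${}_2F_1$. Its analogue in two variables goes back to Bailey \cite{Ba}; see also Vid\=unas \cite{Vi}. It concerns Appell's series $F_2$ with the \emph{quadric property} of Sasaki and Yoshida \cite{SY},
\begin{equation}\label{quadric}
\gamma_1=2\beta_1,\qquad \gamma_2=2\beta_2,\qquad \alpha=\beta_1+\beta_2-\tfrac12 ,
\end{equation}
and it can be written as
\begin{equation}\label{bailey}
F_2(\alpha;\beta_1,\beta_2;2\beta_1,2\beta_2;z_1,z_2)
=h^{2\alpha}\,{}_2F_1(\alpha,\beta_1;2\beta_1;\lambda_1)\,{}_2F_1(\alpha,\beta_2;2\beta_2;\lambda_2),
\end{equation}
where $z_1,z_2,h$ are algebraic functions of $\lambda_1,\lambda_2$. For rational parameters, Euler's integral for the left side is a period of a cyclic cover of the plane branched along six lines, which we call the \emph{Appell surface}. The right side belongs to a product of two superelliptic curves.

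Clingher, Doran and Malmendier call \eqref{bailey} the Multivariate Clausen Identity. They proved that it is equivalent to an equality of periods computed from two fibrations on a generalized Kummer surface \cite[Thm.~5.4]{CDM}. They assume
\begin{equation}\label{range}
0<\beta_1,\beta_2<1,\qquad |\beta_1-\beta_2|<\tfrac12,\qquad \tfrac12<\beta_1+\beta_2<\tfrac32,
\end{equation}
and $(\beta_1,\beta_2)=(a/2n,b/2n)$ with $b$, $a+b-n$ and $b-a+n$ prime to $2n$. In their proof $F_2$ is reached through a quadratic transformation of ${}_2F_1$, and the Appell surface itself is related to the Kummer surface only for $\beta_1=\frac12$ \cite[\S4.3]{CDM}. The $K3$ case was developed further by Griffin and Malmendier \cite{GM}, Malmendier and Sung \cite{MS}, and Alim and La Mantia \cite{AL}. Wang, Yu and Zheng \cite{WYZ} used surfaces with two fibrations to transform Lauricella's function $F_D$.

We strengthen the theorem of \cite{CDM} in three ways. First, for \emph{all} positive rational $\beta_1,\beta_2$, the identity \eqref{bailey} is induced by an algebraic correspondence between a generalized Kummer surface and the Appell surface. The correspondence matches both the two-forms and the domains of integration (Theorem~\ref{thm:main}). It gives an isomorphism of Chow motives in every characteristic prime to the denominators, and the Tate conjecture for these Appell surfaces follows (Corollary~\ref{cor:appell}). Second, the correspondence exists over a base of dimension five, where it proves a transformation formula (Theorem~\ref{thm:regge}). One special case is a Clausen identity in three variables, which reduces to \eqref{bailey} when the third variable vanishes (Theorem~\ref{thm:three}).

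Third, we prove a converse. Among all rational parameters of $F_2$ we determine those whose Hodge structure can be obtained from curves (Theorem~\ref{thm:converse}). The inequalities \eqref{range} describe a plane section of a five-dimensional polytope. Inside this polytope, the transcendental motive of a very general Appell surface is a summand of the motive of a product of two curves \emph{if and only if} \eqref{quadric} holds. Outside it, some further cases are realized here only as Hodge structures, and we do not construct algebraic cycles for them.

The idea is to group the six lines into three conics $Q_1,Q_2,Q_3$ and to change the net they span without changing the cubic $\det(\sum\xi_iQ_i)$. The two nets define covers of degree eight of the same space, and their fibers are related by the triality of $D_4$. Several ingredients are known. The symmetric determinantal representations of a cubic go back to Hesse. The relation between the fibers is that of Donagi's tetragonal construction for curves \cite{Do}. The Regge symmetry of tetrahedra is related to Okamoto's symmetry in \cite{Bo}, and it is studied for a plane cubic with a marked line in \cite{Tet}. For related transformations of $K3$ periods, with all exponents $\frac12$, see \cite{MT}. The converse uses an obstruction of Deligne \cite[\S7]{De} and Schoen \cite{Sch}, and van Geemen's half twists \cite{vG}.

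The sections are arranged as follows. Section~\ref{sec:identities} states the transformation formula and derives the Clausen identities from it. Section~\ref{sec:nets} constructs the correspondence, and Section~\ref{sec:motives} computes its action on motives. Section~\ref{sec:periods} computes its action on periods, which proves the transformation formula. Section~\ref{sec:converse} contains the converse.

\section{Appell's function and the Regge symmetry}\label{sec:identities}

Let $\theta=(\alpha,\beta_1,\beta_2,\gamma_1,\gamma_2)$. Appell's series and its Euler integrand are
\begin{gather*}
F_2=\sum_{m,n\ge0}\frac{(\alpha)_{m+n}(\beta_1)_m(\beta_2)_n}{(\gamma_1)_m(\gamma_2)_n\,m!\,n!}\,z_1^mz_2^n,\\
\Psi=x^{\beta_1-1}(1-x)^{\gamma_1-\beta_1-1}y^{\beta_2-1}(1-y)^{\gamma_2-\beta_2-1}(1-z_1x-z_2y)^{-\alpha}.
\end{gather*}
For $\re\gamma_i>\re\beta_i>0$ and small $z$, the integral of $\Psi$ over the unit square is $F_2$ times $B(\beta_1,\gamma_1-\beta_1)B(\beta_2,\gamma_2-\beta_2)$. We call $z$ \emph{regular} if $z_1z_2(1-z_1)(1-z_2)(1-z_1-z_2)\neq0$. If $z$ is regular and $\theta$ is rational with least common denominator $N$, the \emph{Appell surface} $A_z$ is a smooth projective model of the cyclic cover $W^N=\Psi^N$. Its function field is unchanged if $\theta$ is translated by $\Z^5$ or multiplied by an integer prime to $N$.

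\subsection{A transformation in five variables}
For $r=(r_1,\dots,r_4)$ and $e=(e_1,e_2)$ put
\begin{equation}\label{q}
\begin{split}
q_{r,e}(x,y)={}&r_1^2(1-x)(1-y)+r_2^2\,x(1-y)+r_3^2\,xy+r_4^2(1-x)y\\
&+e_1x(1-x)+e_2y(1-y).
\end{split}
\end{equation}
Every polynomial of degree at most two has this form, the $r_j^2$ being its values at the corners of the unit square. With $\epsilon_j=(-1)^{j-1}$, the \emph{Regge transformation} is the involution
\[
r_j'=r_j-\tfrac12\epsilon_j\,(r_1-r_2+r_3-r_4).
\]
We call $(r,e)$ \emph{admissible} if no $r_j$ and no $r_j'$ vanishes. Objects attached to $(r',e)$ carry a prime. We write $o$ for the point $r=(1,1,1,1)$, $e=0$, where $q=q'=1$. Expanding the squares gives
\begin{equation}\label{squares}
r_1'^2-r_2'^2=(r_1+r_2)(r_4-r_3),\qquad \sum_j\epsilon_jr_j'^2=2(r_2r_4-r_1r_3).
\end{equation}
For $\re\beta_1,\re\beta_2>0$ define
\[
I(r,e)=\int_0^1\!\!\int_0^1\frac{\big(x(1-x)\big)^{\beta_1-1}\big(y(1-y)\big)^{\beta_2-1}}{q_{r,e}(x,y)^{\beta_1+\beta_2-1/2}}\,dx\,dy .
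\]

\begin{theorem}\label{thm:regge}
The identity
\begin{equation}\label{regge}
I(r,e)=I(r',e)
\end{equation}
holds for all complex $(r,e)$ near $o$, and whenever all $r_j,r_j'>0$ and $e_1,e_2\ge0$.
\end{theorem}

The proof is given in Section~\ref{sec:periods}. The inequalities $r_j,r_j'>0$ say that the $r_j$ are the sides of a quadrilateral.

\subsection{A Clausen identity in three variables}
Given $\lambda_1,\lambda_2,\lambda_3$, put
\begin{gather*}
\nu=\lambda_1\lambda_2\lambda_3,\qquad \rho_i=\sqrt{(1-\lambda_i)(1-\lambda_i\lambda_3)}\quad(i=1,2),\\
h=\tfrac12(1-\nu+\rho_1+\rho_2-\rho_1\rho_2),\qquad
\kappa=1+\lambda_3\big(1-\lambda_1(1-\rho_2)-\lambda_2(1-\rho_1)\big).
\end{gather*}
We consider the family
\begin{equation}\label{family}
r=(1-\nu,\ \rho_1,\ \rho_1\rho_2,\ \rho_2),\qquad e=-\lambda_3\,(\lambda_1^2\rho_2^2,\ \lambda_2^2\rho_1^2).
\end{equation}

\begin{lemma}\label{lem:separate}
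In the family \eqref{family} one has $q'=h^2-\kappa L+\lambda_3L^2$ with $L=\lambda_1\rho_2x+\lambda_2\rho_1y$. Moreover, let $D=1-\nu(\zeta_1+\zeta_2-\zeta_1\zeta_2)$. The substitution $(x,y)=(1-\nu)(\zeta_1,\zeta_2)/D$ gives
\begin{equation}\label{separate}
\begin{aligned}
x(1-x)&=(1-\nu)D^{-2}\,\zeta_1(1-\zeta_1)(1-\nu\zeta_2),\\
y(1-y)&=(1-\nu)D^{-2}\,\zeta_2(1-\zeta_2)(1-\nu\zeta_1),\\
q&=(1-\nu)^2D^{-2}\textstyle\prod_{i=1}^2(1-\lambda_i\zeta_i)(1-\lambda_i\lambda_3\zeta_i),\\
dx\wedge dy&=(1-\nu)^2D^{-3}(1-\nu\zeta_1\zeta_2)\,d\zeta_1\wedge d\zeta_2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $q'$ has constant term $r_1'^2=h^2$, and its coefficients of $x^2,y^2$ are $-e_1,-e_2$. By \eqref{squares} its coefficient of $xy$ is $2\nu\rho_1\rho_2$, and
\[
q'(0,0)-q'(1,0)=\rho_2\big(1-\rho_1^2-\nu(1-\rho_1)\big)=\lambda_1\rho_2(\kappa-\lambda_3\lambda_1\rho_2).
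\]
Together with the symmetric formula for $q'(0,1)$, this proves the first claim. Next, $q=l_1l_2$ with
\[
l_1=1-\nu-(\lambda_1-\nu)x-(\lambda_2\lambda_3-\nu)y,\qquad
l_2=1-\nu-(\lambda_1\lambda_3-\nu)x-(\lambda_2-\nu)y,
\]
because both sides have the same values at the corners and the same coefficients of $x^2,y^2$. The substitution gives
\[
D\,l_1=(1-\nu)(1-\lambda_1\zeta_1)(1-\lambda_2\lambda_3\zeta_2),\qquad D(1-x)=(1-\zeta_1)(1-\nu\zeta_2),
\]
and symmetric formulas for $l_2$ and $1-y$. The last line of \eqref{separate} follows from $D-\zeta_1\partial_1D-\zeta_2\partial_2D=1-\nu\zeta_1\zeta_2$.
\end{proof}

Assume \eqref{quadric}. The triple series
\[
\mathcal F(z_1,z_2,z_3)=\sum_{m,n\ge0}\ \sum_{0\le2j\le m+n}
\frac{(m+n)!\,(\alpha)_{m+n-j}}{j!\,(m+n-2j)!}\,
\frac{(\beta_1)_m(\beta_2)_n}{(2\beta_1)_m(2\beta_2)_n}\,\frac{z_1^mz_2^n(-z_3)^j}{m!\,n!}
\]
reduces to $F_2$ at $z_3=0$. Recall also Lauricella's series
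\[
F_D(a;b_1,b_2,b_3;c;x_1,x_2,x_3)=\sum_{n_1,n_2,n_3\ge0}\frac{(a)_{n_1+n_2+n_3}}{(c)_{n_1+n_2+n_3}}\prod_{i=1}^3\frac{(b_i)_{n_i}x_i^{n_i}}{n_i!}.
\]

\begin{theorem}[Clausen identity in three variables]\label{thm:three}
Let $\beta_1,\beta_2\in\C$ with $2\beta_i\notin\Z_{\le0}$, and let $\alpha=\beta_1+\beta_2-\frac12$. For $\{i,j\}=\{1,2\}$ put
\[
f_i^{(n)}=F_D(\beta_i+n;\ \alpha,\alpha,1-\beta_j;\ 2\beta_i+n;\ \lambda_i,\lambda_i\lambda_3,\nu).
\]
Then for $\lambda$ near $0$, with $\rho_1,\rho_2$ near $1$,
\begin{equation}\label{three}
\mathcal F\Big(\frac{\kappa\lambda_1\rho_2}{h^2},\frac{\kappa\lambda_2\rho_1}{h^2},\frac{\lambda_3h^2}{\kappa^2}\Big)
=\frac{h^{2\alpha}}{(1-\nu)^{\beta_1+\beta_2-1}}\Big(f_1^{(0)}f_2^{(0)}-\frac{\nu}{4}\,f_1^{(1)}f_2^{(1)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The Taylor coefficients of both sides are rational in $\beta_1,\beta_2$, so we may take $\beta_i>0$ and $\lambda$ real. Let $z_1,z_2,z_3$ be the three arguments of $\mathcal F$, and let $u=z_1x+z_2y$. Lemma~\ref{lem:separate} gives $q'=h^2(1-u+z_3u^2)$. Expanding and integrating term by term, we find
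\[
I(r',e)=B(\beta_1,\beta_1)B(\beta_2,\beta_2)\,h^{-2\alpha}\mathcal F(z_1,z_2,z_3).
\]
The substitution of Lemma~\ref{lem:separate} is close to the identity and preserves each side of the unit square, so it is a diffeomorphism of the square. Hence
\[
I(r,e)=(1-\nu)^{1-\beta_1-\beta_2}\int_0^1\!\!\int_0^1(1-\nu\zeta_1\zeta_2)\,\eta_1\wedge\eta_2,
\]
where
\[
\eta_i=\big(\zeta_i(1-\zeta_i)\big)^{\beta_i-1}(1-\nu\zeta_i)^{\beta_j-1}\big((1-\lambda_i\zeta_i)(1-\lambda_i\lambda_3\zeta_i)\big)^{-\alpha}d\zeta_i .
\]
For $n=0,1$ we have $\int_0^1\zeta_i^n\eta_i=2^{-n}B(\beta_i,\beta_i)f_i^{(n)}$. Thus \eqref{three} is the restriction of \eqref{regge} to the family \eqref{family}.
\end{proof}

\begin{remark}
At $\lambda_3=0$ we obtain \eqref{bailey}, with $z=(\lambda_1\rho_2,\lambda_2\rho_1)/h^2$. To reach the form in \cite[Thm.~2.5]{CDM}, put $\rho_1=(1-\Lambda_1)/(1+\Lambda_1)$ and $\rho_2=1/\Lambda_2$, and apply Kummer's quadratic transformation to the first factor and Pfaff's transformation to the second. For general $\lambda$, the lines $l_1,l_2$ and the four sides of the square touch a conic. That such an integral is a determinant of single integrals is known \cite{Te}. The additional step here is the passage from $q$ to $q'$.
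\end{remark}

\section{Nets of conics and their correspondence}\label{sec:nets}

In this section we compare the covers defined by the nets with parameters $(r,e)$ and $(r',e)$. The exponents $\beta_i$ play no role.

For $v=(x,y,w)$ let $Q_1=x(w-x)$ and $Q_2=y(w-y)$, and let $Q_3=Q_{r,e}$ be the homogenization of \eqref{q} in degree two. Put
\[
\Phi=\Phi_{r,e}=(Q_1,Q_2,Q_3)\colon\mathbb A^3\to\mathbb A^3,\qquad c=\frac{2}{\det d\Phi},\qquad Q_\xi=\sum_i\xi_iQ_i .
\]
The function $c$ is odd under $\iota\colon v\mapsto-v$. The conics $Q_1$ and $Q_2$ meet only in the four corners
\[
b_1=(0,0,1),\quad b_2=(1,0,1),\quad b_3=(1,1,1),\quad b_4=(0,1,1),
\]
and $Q_3(b_j)=r_j^2$. So for admissible $(r,e)$ the map $\Phi$ is finite of degree eight. Its fiber over $p^0=(0,0,1)$ consists of the points $\pm b_j/r_j$. The Jacobian at $wb_j$ is $2\epsilon_jr_j^2w^3$, whence
\begin{equation}\label{corner}
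c(b_j/r_j)=\epsilon_jr_j .
\end{equation}

\subsection{The discriminant}
In the coordinates $u_1=2x-w$, $u_2=2y-w$, $w$, the corners are $(\pm1,\pm1,1)$, and $u_1u_2=\epsilon_j$ at $b_j$. Define $a_0,\dots,a_3$ by requiring $2r_j=a_0+a_1u_1+a_2u_2+a_3u_1u_2$ at $b_j$. The Regge transformation is then $a_3\mapsto-a_3$. Squaring gives
\[
4Q_{r,0}=Tw^2+2d_1u_2w+2d_2u_1w+2d_3u_1u_2,
\]
where
\[
T=\sum_i a_i^2,\quad d_1=a_0a_2+a_1a_3,\quad d_2=a_0a_1+a_2a_3,\quad d_3=a_1a_2+a_0a_3 .
\]
A quadratic form with the values $\ell r_j^2$ at the corners can be written uniquely as
\begin{equation}\label{normal}
F=-s_1Q_1-s_2Q_2+\ell\,Q_{r,0}.
\end{equation}
The matrix of $4F$ has diagonal entries $s_1,s_2$ and $s_3=T\ell-s_1-s_2$, and off-diagonal entries $\ell d_i$. Its determinant is
\begin{equation}\label{disc}
s_1s_2s_3-\ell^2(E_1s_1+E_2s_2)+E_3\ell^3,
\end{equation}
with $E_1=d_1^2-d_3^2$, $E_2=d_2^2-d_3^2$ and $E_3=2d_1d_2d_3-Td_3^2$.

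\begin{lemma}\label{lem:disc}
The map $r\mapsto(T,E_1,E_2,E_3)$ is invariant under the Regge transformation, and it is locally injective at a general point of $\C^4$. In particular $\det Q_\xi=\det Q'_\xi$ for all $\xi$.
\end{lemma}

\begin{proof}
The part of each $d_i^2$ that is odd in $a_3$ equals $2a_0a_1a_2a_3$. The odd part of $d_1d_2d_3$ equals $Ta_0a_1a_2a_3$. This proves the invariance. The functions $T,d_1,d_2,d_3$ are independent linear forms in the $r_j^2$. The Jacobian of $(E_1,E_2,E_3)$ with respect to $(d_1,d_2,d_3)$ is a nonzero polynomial, since its coefficient of $T$ is $-8d_1d_2d_3$. This proves the local injectivity. Finally, both $Q_\xi$ and $Q'_\xi$ have $\ell=\xi_3$ and $s_i=-\xi_i-e_i\xi_3$ for $i=1,2$.
\end{proof}

\subsection{The fibers}
Let $(r,e)$ be complex and admissible. For $p$ near $p^0$, let $v_j\in\Phi^{-1}(p)$ and $v_j'\in\Phi'^{-1}(p)$ be the points near $b_j/r_j$ and $b_j/r_j'$. By \eqref{corner}, the following relation is the definition of $r'$ when $p=p^0$. It remains true when $p$ moves.

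\begin{lemma}\label{lem:fibers}
For $p$ near $p^0$ one has $\ c'(v_j')=c(v_j)-\frac12\sum_{i=1}^4c(v_i)$.
\end{lemma}

\begin{proof}
By analyticity we may assume that $r$ is general. There are $m\in\C^4$ near $r$ and $g\in\mathrm{SL}_3(\C)$ near the identity with $gb_j=m_jv_j$ for all $j$. Put $\ell=\xi\cdot p$. The form $Q_\xi\circ g$ has the values $\ell m_j^2$ at the corners. It therefore has the shape \eqref{normal}, with $m$ in place of $r$ and with $s_i$ linear in $\xi$. The forms $s_1,s_2,\ell$ are independent, since this is so at $p^0$. The second net gives in the same way $\tilde g$, a vector $\tilde m$ near $r'$, and linear forms $\tilde s_i$ near $s_i$.

Lemma~\ref{lem:disc} and \eqref{disc} give
\[
\tilde s_1\tilde s_2\tilde s_3\equiv s_1s_2s_3\pmod{\ell^2}.
\]
Modulo $\ell$, the $s_i$ are pairwise independent and both triples have sum zero. By unique factorization $\tilde s_i\equiv\mu_is_i\pmod\ell$ with $\mu_i$ near $1$. The $\mu_i$ are equal and have product $1$, so $\mu_i=1$. Write $\tilde s_i=s_i+\tau_i\ell$. Then
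\[
\tau_1s_2s_3+\tau_2s_1s_3+\tau_3s_1s_2\equiv0\pmod\ell,
\]
which forces $\tau_i=0$. Hence $\tilde s_i=s_i$, and so $T(\tilde m)=T(m)$. Now \eqref{disc} gives $E_i(\tilde m)=E_i(m)$. Both $\tilde m$ and the Regge transform $m'$ are near $r'$, so $\tilde m=m'$ by Lemma~\ref{lem:disc}.

Define $M\in\mathrm{GL}_3(\C)$ by $\xi\cdot My=-s_1y_1-s_2y_2+\ell y_3$. We have shown that
\[
\Phi\circ g=M\circ\Phi_{m,0},\qquad \Phi'\circ\tilde g=M\circ\Phi_{m',0}.
\]
By \eqref{corner}, $c(v_j)=\epsilon_jm_j/\det M$ and $c'(v_j')=\epsilon_jm_j'/\det M$. The lemma follows from the definition of $m'$.
\end{proof}

Let $R$ be the ring obtained from $\Z[\frac12][r,e]$ by inverting all $r_j$ and $r_j'$. Let $U\subset\mathbb A^3_R$ be the open set over which $\Phi$ and $\Phi'$ are both \'etale. It contains the section $p^0$.

\begin{proposition}\label{prop:Gamma}
There is an open and closed subscheme $\Gamma$ of $\Phi^{-1}(U)\times_U\Phi'^{-1}(U)$ with the following properties.
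\begin{enumerate}
\item Any two geometric fibers over the same point can be labeled $\{\pm v_j\}$ and $\{\pm v_j'\}$ so that $\pm v_j'$ corresponds exactly to $\pm v_j$ and to the three points $\mp v_i$, $i\ne j$. Near $p^0$ the labeling above has this property.
\item Let $\Gamma_*$ denote summation over corresponding points. Then $\frac12\Gamma_*$ is an isometry between the spaces of odd functions on the two fibers, with inverse $\frac12\,{}^t\Gamma_*$.
\item $\frac12\Gamma_*c=c'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the geometric generic point of $U$, where the $v_j$ and $v_j'$ are algebraic functions of $(r,e,p)$. By \eqref{corner} the four functions $c(v_j)$ are linearly independent over $\Q$. Lemma~\ref{lem:fibers} says that
\[
2c'(v_j')=c(v_j)+\sum_{i\ne j}c(-v_i).
\]
So for each $v'$ there is exactly one subset of the first fiber that contains one point of each pair $\pm v_i$ and on which $c$ has sum $2c'(v')$. By uniqueness, this assignment commutes with the Galois group. Since $U$ is normal and connected, it defines an open and closed subscheme of the finite \'etale fiber product. Properties (1) and (3) extend from the generic point to $U$. On odd functions we have
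\begin{equation}\label{reflection}
\tfrac12\Gamma_*f(v_j')=f(v_j)-\tfrac12\sum_if(v_i).
\end{equation}
This is the orthogonal reflection along $(1,1,1,1)$, which proves (2).
\end{proof}

\section{Appell surfaces and generalized Kummer surfaces}\label{sec:motives}

We now pull $\Gamma$ back to a pair of surfaces. Let $k$ be an algebraically closed field in which $2N\ne0$, and let $(r,e)$ be admissible over $k$. Curves and surfaces may be disconnected. Define
\[
X:\qquad Q_1(v)=t_1^N,\quad Q_2(v)=t_2^N,\quad Q_3(v)=1 .
\]
In the affine coordinates of Section~\ref{sec:identities}, $X$ is obtained by adjoining
\begin{equation}\label{radicals}
1/w=\sqrt q,\qquad t_1=\big(x(1-x)/q\big)^{1/N},\qquad t_2=\big(y(1-y)/q\big)^{1/N}.
\end{equation}
The group $G=\mu_N^2\times\langle\iota\rangle$ acts on $X$ and $X'$. Let $V$ be the set of $(t_1,t_2)$ with $(t_1^N,t_2^N,1)\in U$. It contains the origin, so it is dense and open. Over $V$ both surfaces are \'etale of degree eight, and $\Gamma$ pulls back to a $G$-equivariant correspondence between them.

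For a smooth projective surface $S$, let $\mt(S)$ be its transcendental Chow motive with rational coefficients. By \cite[\S7.4]{KMP}, $\operatorname{Hom}(\mt(S),\mt(S'))$ is the quotient of $\mathrm{CH}^2(S\times S')_\Q$ by the cycles that fail to dominate one of the factors, compatibly with composition. Thus $\mt(S)$ is a birational invariant, and identities between finite correspondences on dense open sets hold on $\mt(S)$. If $S'$ dominates $S$, then $\mt(S)$ is a summand of $\mt(S')$.

We say that a motive is \emph{of product type} if it is a summand of $\mt(C_1\times C_2)$ for two curves $C_1,C_2$. This class is closed under direct sums. We write $\mt(X)^\pm$ for the eigenspaces of $\iota$. The even part is handled by an analogue of Recillas' trigonal construction \cite{Re}.

\begin{lemma}\label{lem:even}
The motive $\mt(X)^+$ is of product type.
\end{lemma}

\begin{proof}
The fiber of $\bar X=X/\iota$ over a point of $V$ is the base locus of the pencil of conics $Q_\xi$ with
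\begin{equation}\label{pencil}
\xi_1t_1^N+\xi_2t_2^N+\xi_3=0 .
\end{equation}
It consists of four points, no three of them collinear. Let $Y\to V$ be the \'etale cover of degree six formed by unordered pairs of distinct points in a fiber. The incidence correspondence $Z$ from $\bar X$ to $Y$ satisfies
\[
{}^tZ\circ Z=2\,\mathrm{id}+[\bar X\times_V\bar X].
\]
The last term factors through $\mt(V)=0$. So $\mt(X)^+=\mt(\bar X)$ is a summand of $\mt(Y)$.

Let $E$ be the curve of pairs $(\xi,l)$, where $\xi\in\PP^2$ and $l$ is a line contained in $Q_\xi=0$. It is finite over the cubic $\det Q_\xi=0$. The line through two base points lies on exactly one conic of the pencil, and it determines these two points. Hence $Y$ maps by an injective unramified morphism to the surface in $E\times V$ defined by \eqref{pencil}. Over each component of $E$, adjoin the $N$-th roots of the ratios of the nonzero $\xi_i$ and rescale $t_1,t_2$. The equation \eqref{pencil} then has constant coefficients. So every component of $Y$ is dominated by a product of curves.
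\end{proof}

\begin{theorem}\label{thm:motive}
The correspondence $\frac12\Gamma$ is a $G$-equivariant isomorphism $\mt(X)^-\to\mt(X')^-$. If $(r,e)$ belongs to the family \eqref{family}, or if $e=0$ and $r_1r_3=r_2r_4$, then $\mt(X')$ is of product type.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:Gamma}(2). In the family \eqref{family}, the formulas \eqref{separate} show that each function in \eqref{radicals} is, up to a rational factor, a function of $\zeta_1$ times a function of $\zeta_2$. In the second case the variables $x,y$ are already separated, because
\begin{equation}\label{product}
q=r_1^2(1-\lambda_1x)(1-\lambda_2y),\qquad \lambda_1=1-r_2^2/r_1^2,\quad\lambda_2=1-r_4^2/r_1^2 .
\end{equation}
So $X$ is dominated by a product of curves, and $\mt(X')^-\cong\mt(X)^-$ is of product type. Lemma~\ref{lem:even} applies to $\mt(X')^+$.
\end{proof}

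For rational $\theta$ satisfying \eqref{quadric}, consider the superelliptic curves
\[
C_i:\quad y_i^N=\big(\zeta_i(1-\zeta_i)\big)^{N\beta_i}(1-\lambda_i\zeta_i)^{-N\alpha}.
\]
Let $K_\lambda$ be the generalized Kummer surface $(C_1\times C_2)/\mu_N$, where $\mu_N$ acts so as to fix $y_1y_2$. Like $A_z$, it is a cyclic cover of the plane of degree $N$. A superscript ``prim'' denotes the part on which the covering group acts through faithful characters.

\begin{corollary}\label{cor:appell}
Let $\theta$ be rational with $\gamma_i-2\beta_i\in\Z$ and $\alpha-\beta_1-\beta_2\in\frac12\Z$, and let $z$ be regular. Then $\mt(A_z)$ is of product type, and $A_z$ satisfies the Tate conjecture over every finitely generated field of definition. If \eqref{quadric} holds, then $\frac12\Gamma$ induces an isomorphism
\[
\mt(K_\lambda)^{\mathrm{prim}}\cong\mt(A_z)^{\mathrm{prim}},
\]
where $\lambda$ is given by \eqref{product} for $r'=(1,\sqrt{1-z_1},\sqrt{1-z_1-z_2},\sqrt{1-z_2})$.
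\end{corollary}

\begin{proof}
With this $r'$ and $e=0$ we have $q'=1-z_1x-z_2y$, and \eqref{squares} gives $r_1r_3=r_2r_4$. If some $r_j$ vanished, two cyclically adjacent ones would vanish. The corresponding $r_j'$ would have equal squares, contradicting $z_1z_2\ne0$. So $(r,0)$ is admissible, and $\mt(X')$ is of product type.

Up to a rational factor, $\Psi$ equals $t_1^{N\beta_1}t_2^{N\beta_2}/w$ or $t_1^{N\beta_1}t_2^{N\beta_2}$. Hence $X'$ dominates $A_z$, and $\mt(A_z)$ is of product type. The Tate conjecture for a surface $S$, over all finite extensions of the ground field, says that no nonzero vector in the $\ell$-adic realization of $\mt(S)(1)$ has an open stabilizer. This property passes to summands. It holds for products of curves by the theorems of Tate, Zarhin and Faltings \cite[\S5]{Ta}.

Under \eqref{quadric}, $K_\lambda$ and $A_z$ are birational to the quotients of $X$ and $X'$ by the kernel of the same character of $G$, namely that of $t_1^{N\beta_1}t_2^{N\beta_2}/w$. Every faithful character of the quotient group is odd under $\iota$. So the isomorphism of Theorem~\ref{thm:motive} restricts as claimed.
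\end{proof}

\section{Period computations through the correspondence}\label{sec:periods}

Let $k=\C$. We first express the integrand of $I(r,e)$ through $c$. Parametrize the quadric $Q_3=1$ by $v=q^{-1/2}(x,y,1)$, and put $p_i=Q_i(v)$. Dividing the relation $2\,d^3v=c\,\Phi^*d^3p$ by $dQ_3$ gives
\begin{equation}\label{area}
q^{-3/2}\,dx\wedge dy=c\;dp_1\wedge dp_2 .
\end{equation}
Since $p_1=x(1-x)/q$ and $p_2=y(1-y)/q$, the integrand is
\begin{equation}\label{omega}
\omega=c\;p_1^{\beta_1-1}p_2^{\beta_2-1}\,dp_1\wedge dp_2 .
\end{equation}
This is where the exponent $\beta_1+\beta_2-\frac12$ is needed.

For real $(r,e)$ near $o$, let $\square$ be the lift of the unit square to $Q_3=1$ with $w>0$, oriented by $dx\wedge dy$. Put $\sigma=\square-\iota_*\square$. Over a point $p=(p_1,p_2,1)\in U$ with $p_1,p_2>0$, this chain is described by its multiplicity $n$ with respect to the orientation $dp_1\wedge dp_2$. This is an odd function on the fiber. By \eqref{area} it equals $\sgn c$ on $\square$, and it vanishes outside $\square\cup\iota\square$. The points $p\notin U$ lie on a curve and can be ignored.

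\begin{lemma}\label{lem:cycle}
For real $(r,e)$ sufficiently near $o$ one has $\frac12\Gamma_*n=n'$, that is, $\frac12\Gamma_*\sigma=\sigma'$.
\end{lemma}

\begin{proof}
At $o$ we have $Q_3=Q_3'=w^2$. Let $\mathcal D$ be a polydisc in which $|p_1|,|p_2|<1$ and $(r,e,p_3)$ is close to $(o,1)$. Over $\mathcal D$, each cover splits into an upper half, where $w$ is near $1$, and its image under $\iota$. By Proposition~\ref{prop:Gamma}(1), $\Gamma$ restricts to a bijection $v_j\mapsto v_j'$ between the upper halves near $p^0$. This holds over all of $\mathcal D\cap U$, which is connected. Thus \eqref{reflection} is valid with this labeling, and
\[
c'(v_j')=c(v_j)-\tfrac12\tau,\qquad \tau=\sum_jc(v_j).
\]

The form $\tau\,d^3p$ is the trace of $2\,d^3v$ under a finite holomorphic map. Treating $(r,e)$ as further coordinates, we see that $\tau$ is holomorphic on all of $\mathcal D$. It vanishes for $(r,e)=o$, because there the Jacobian $2w(w-2x)(w-2y)$ changes sign under the deck transformation $x\mapsto w-x$. On the other hand, $|c|$ is bounded below, since the Jacobian is bounded. So for $(r,e)$ close enough to $o$ we have $|\tau|<|c(v_j)|$ whenever $|p_1|,|p_2|\le\frac12$ and $p_3=1$. This region contains the images of $\square$ and $\square'$.

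Now let $p$ be a real point of this region with $p_1,p_2>0$. The real points of the upper half of the fiber are exactly its points in $\square$. Since $\Gamma$ is defined over $\mathbb R$, the point $v_j$ is real if and only if $v_j'$ is real. In that case $c(v_j)$ and $c'(v_j')$ have the same sign. Hence $n'(v_j')=n(v_j)$ for all $j$.

Finally, $\sum_jn(v_j)$ is the degree of the map $(p_1,p_2)$ from $\square$ to the positive quadrant. This map sends the boundary to the axes and has bounded image, so its degree is zero. The lemma follows from \eqref{reflection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regge}]
For real $(r,e)$ near $o$, formula \eqref{omega} gives
\[
I(r,e)=\int_0^\infty\!\!\int_0^\infty\Big(\sum_{j=1}^4n(v_j)\,c(v_j)\Big)p_1^{\beta_1-1}p_2^{\beta_2-1}\,dp_1\,dp_2 .
\]
The isometry $\frac12\Gamma_*$ takes $n$ to $n'$ and $c$ to $c'$. So the sum in parentheses is the same for both nets, and \eqref{regge} holds. It extends to complex $(r,e)$ near $o$ by analyticity. The set where $r_j,r_j'>0$ and $e_i\ge0$ is convex and contains $o$, and there $q$ and $q'$ are positive on the square. So the identity extends to this set as well.
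\end{proof}

If $N\beta_1$ and $N\beta_2$ are positive integers, then $\omega$ is a rational two-form on $X$, and $\sigma$ lifts to $X$ by taking $t_1,t_2\ge0$. The preceding results combine into the following extension of \cite[Thm.~5.4]{CDM}.

\begin{theorem}\label{thm:main}
Let $\beta_1,\beta_2$ be any positive rational numbers with common denominator $N$. For all admissible $(r,e)$, the correspondence $\frac12\Gamma$ is an isomorphism $\mt(X)^-\to\mt(X')^-$ and takes $\omega$ to $\omega'$. For real $(r,e)$ near $o$ it takes $\sigma$ to $\sigma'$. The resulting equality
\[
\int_\sigma\omega=\int_{\sigma'}\omega'
\]
is the identity \eqref{regge}. On the family \eqref{family} it is \eqref{three}, and for $\lambda_3=0$ it is the Multivariate Clausen Identity \eqref{bailey}.
\end{theorem}

\begin{proof}
The statement on motives is Theorem~\ref{thm:motive}. The statement on forms follows from \eqref{omega} and Proposition~\ref{prop:Gamma}(3), and the one on chains is Lemma~\ref{lem:cycle}. The two integrals equal $2I(r,e)$ and $2I(r',e)$. On the family \eqref{family} they were evaluated in the proof of Theorem~\ref{thm:three}.
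\end{proof}

\begin{remark}
The boundary of $\sigma$ lies in $t_1t_2=0$. If $g_i$ multiplies $t_i$ by $e^{2\pi\sqrt{-1}/N}$, then $(1-g_1)(1-g_2)\sigma$ is a closed cycle. Its period is that of $\sigma$ times $\prod_i(1-e^{2\pi\sqrt{-1}\beta_i})$. So closed cycles can be used whenever $\beta_1,\beta_2\notin\Z$.
\end{remark}

\section{Appell surfaces without the quadric property}\label{sec:converse}

In this section $\theta\in\Q^5$ is arbitrary and $z\in\C^2$ is regular. Let $H_z$ be the rational Hodge structure of $\mt(A_z)^{\mathrm{prim}}$. A Hodge structure is \emph{of abelian type} if it lies in the Tannakian category generated by the first cohomology of smooth projective curves. Let $\mathcal P\subset\mathbb R^5$ be the open polytope on which the eight numbers
\begin{equation}\label{eight}
\alpha,\qquad\beta_i,\qquad\gamma_i-\beta_i,\qquad\gamma_i-\alpha\quad(i=1,2),\qquad\gamma_1+\gamma_2-\alpha-1
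\end{equation}
all lie in $(0,1)$. Its intersection with the plane \eqref{quadric} is the region \eqref{range}. We call $\theta$ \emph{resonant} if one of the numbers \eqref{eight} is an integer.

\begin{lemma}\label{lem:resonant}
If $\theta$ is resonant, then $A_z$ is dominated by a product of curves.
\end{lemma}

\begin{proof}
It suffices to separate the variables in $\Psi$, up to a rational factor, by a dominant rational substitution. If $\alpha\in\Z$, they are already separated. Suppose that one of $\beta_1$, $\gamma_1-\beta_1$, $\gamma_1-\alpha$ is an integer. Then $\Psi$ has at most three branch points on the projective $x$-line, and a M\"obius transformation over $\C(y)$ makes them constant. The same argument applies to the index $2$. If $\gamma_1+\gamma_2-\alpha\in\Z$, the line at infinity is unbranched. No three of the other five lines are concurrent, so they touch a smooth conic. On the double cover $\PP^1\times\PP^1$ branched along this conic, each of them becomes the union of a horizontal and a vertical line.
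\end{proof}

Let $\theta$ be nonresonant, and let $A_z^\circ$ be the unramified cover of the complement of the six lines. After blowing up the two triple points at infinity, the boundary of this complement is a normal crossing divisor with eight components. Up to signs and integers, the exponents of $\Psi$ along them are the numbers \eqref{eight}. Hence $H^2_c(A_z^\circ)^{\mathrm{prim}}\to H^2(A_z^\circ)^{\mathrm{prim}}$ is an isomorphism. These spaces form a polarizable variation $\mathbb H$ of weight two, and $\mathbb H_z$ is the sum of $H_z$ and copies of $\Q(-1)$.

For $n$ prime to $N$, the eigenspace of $\mathbb H_\C$ belonging to $\Psi^n$ has rank four. It is dual to the local system of solutions of Appell's equations with parameters $n\theta$ \cite[\S3]{MSTY}. This system is irreducible by \cite{Bod}; see \cite[Fact~1.1]{MSTY}.

\begin{lemma}\label{lem:hodge}
The eigenspace belonging to $\Psi^n$ has $h^{2,0}h^{0,2}\neq0$ if and only if $n\theta\in\mathcal P+\Z^5$. In that case its Hodge numbers are $(1,2,1)$.
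\end{lemma}

\begin{proof}
We may assume that $n=1$ and that $\alpha,\beta_i,\gamma_i-\beta_i\in(0,1)$. The $(2,0)$-part consists of the square-integrable forms $g\,\Psi\,dx\wedge dy$ with $g$ rational. Integrability in the affine plane means that $g$ is a polynomial. Along the three components at infinity it means that
\[
\deg_xg<1+\alpha-\gamma_1,\qquad \deg_yg<1+\alpha-\gamma_2,\qquad \deg g<2+\alpha-\gamma_1-\gamma_2 .
\]
Thus $h^{2,0}\ne0$ exactly when these three bounds are positive. Passing to the conjugate character replaces $(\alpha,\beta_i,\gamma_i)$ by $(1-\alpha,1-\beta_i,2-\gamma_i)$, and so it replaces each bound $b$ by $1-b$. Both Hodge numbers are therefore nonzero exactly when all three bounds lie in $(0,1)$. In that case $g$ must be constant, for both characters.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\theta\in\mathcal P$. If $H_z$ is of abelian type for very general $z$, then $\theta$ satisfies \eqref{quadric}.
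\end{proposition}

\begin{proof}
Replace $1-z_1x-z_2y$ by $L=z_0-z_1x-z_2y$, so that the four corners play the same role. This changes the monodromy only by scalars. Let $\mathbb V$ be the eigenspace belonging to $\Psi$. On the universal cover of the base, the Mumford--Tate groups of $\mathbb H$ at very general points coincide with one reductive group. This group contains the Mumford--Tate group at every point and is normalized by the monodromy \cite[\S7]{De}, \cite[Lemma~4]{An}. Let $\mathfrak m\subset\mathfrak{gl}(\mathbb V)$ be the image of its complex Lie algebra.

We first show that $\mathfrak m$ acts irreducibly. Let $\mathbb V_0$ be an irreducible $\mathfrak m$-submodule. It is compatible with the Hodge decomposition at every point of the universal cover, so its Hodge numbers are constant. Hence all its translates under the monodromy have the same Hodge numbers. As the monodromy is irreducible, $\mathbb V$ is a direct sum of such translates. Since $h^{2,0}=1$, there is only one summand.

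So $\mathfrak s=\mathfrak m\cap\mathfrak{sl}_4$ is semisimple and irreducible. It is $\mathfrak{sl}_4$, $\mathfrak{sp}_4$, $\mathfrak{so}_4$, or $\mathfrak{sl}_2$ acting on binary cubics. It contains the operator $\phi=\operatorname{diag}(1,0,0,-1)$ that acts by $(p-q)/2$ on $\mathbb V^{p,q}$. This excludes $\mathfrak{sl}_2$, whose nonzero semisimple elements are invertible on binary cubics. The Mumford--Tate group of a Hodge structure of abelian type is a quotient of that of some $H^1(C)$. So $\operatorname{ad}\phi$ has only the eigenvalues $0,\pm1$ on $\mathfrak s$. This excludes $\mathfrak{sl}_4$ and $\mathfrak{sp}_4\cong\operatorname{Sym}^2\mathbb V$, where the eigenvalue $2$ occurs. Therefore $\mathfrak s=\mathfrak{so}_4$, and the monodromy preserves a nondegenerate quadratic form up to scalars.

Let $M$ be the local monodromy around the divisor where $L$ vanishes at a given corner. It is realized by a diffeomorphism supported in a small ball about that corner. The second twisted homology of the complement of the three lines in this ball has rank one. So $M-1$ has rank at most one; compare the matrices in \cite[\S3]{MSTY}. A hyperplane in $\mathbb V$ is not totally isotropic, so $M$ is an isometry. An isometry fixing a hyperplane pointwise is a reflection or the identity. Hence $M^2=1$.

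Let $\mu_i\in\{\beta_i,\gamma_i-\beta_i\}$ be the exponents of the two sides through the corner. Change $\alpha$ by an integer so that $\delta=\mu_1+\mu_2-\alpha\in(-1,0]$. This does not affect $\mathbb V$. Move the corner to the origin by a symmetry of the square, and take $L=\varepsilon+x+y$. The integral of $\Psi$ over the square is a period of $\mathbb V$. As $\varepsilon\to0^+$, it is asymptotic to a positive multiple of $\varepsilon^\delta$ if $\delta<0$, and of $\log(1/\varepsilon)$ if $\delta=0$. Since $M^2=1$ and the singularity is regular, this period is meromorphic in $\sqrt\varepsilon$. So $\delta=-\frac12$.

This holds at all four corners, which gives \eqref{quadric} modulo $\Z$. In $\mathcal P$ the numbers $\beta_i$, $\gamma_i-\beta_i$ and $\frac12(\gamma_1+\gamma_2)-\alpha$ lie in $(0,1)$, so the congruences are equalities.
\end{proof}

\begin{theorem}\label{thm:converse}
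For $\theta\in\Q^5$ with least common denominator $N$, the following are equivalent.
\begin{enumerate}
\item For every regular $z$, the Hodge structure $H_z$ embeds in $H^1(C_1)\otimes H^1(C_2)$ for two curves $C_1,C_2$.
\item For very general $z$, the Hodge structure $H_z$ is of abelian type.
\item Either $\theta$ satisfies \eqref{quadric} modulo $\Z$, or $n\theta\notin\mathcal P+\Z^5$ for all $n$ prime to $N$.
\end{enumerate}
If $\theta\in\mathcal P$, then the Chow motive $\mt(A_z)$ is of product type for very general $z$ if and only if \eqref{quadric} holds.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and suppose that $n\theta\in\mathcal P+\Z^5$ with $n$ prime to $N$. By Proposition~\ref{prop:necessary}, $n\theta$ satisfies \eqref{quadric} modulo $\Z$. Then $N$ is even, and multiplying by the inverse of $n$ modulo $N$, which is odd, shows the same for $\theta$. So (2) implies (3).

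Assume (3). The quadric case of (1) follows from Corollary~\ref{cor:appell}, and the resonant case from Lemma~\ref{lem:resonant}. In the remaining case $N>2$, because the only nonresonant class with $N\le2$ is that of $(\frac12,\frac12,\frac12,1,1)$. So the cyclotomic field $K=\Q(\mu_N)$, which acts on $H_z$, is a CM field. By Lemma~\ref{lem:hodge} there is a CM type on whose eigenspaces $h^{0,2}=0$. Give $K$ the Hodge structure of weight one in which these embeddings have type $(1,0)$. The half twist $H'=\operatorname{Hom}_K(K,H_z)$ is polarizable and has only the types $(1,0)$ and $(0,1)$. Thus $K$ and $H'$ are the first cohomology groups of abelian varieties, and so they embed in the first cohomology of curves. Since $H_z=H'\otimes_KK$ is a summand of $H'\otimes_\Q K$, we obtain (1).

The last claim follows from Corollary~\ref{cor:appell} and Proposition~\ref{prop:necessary}.
\end{proof}

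\begin{remark}
For example, $(\alpha,\beta_1,\beta_2,1,1)\in\mathcal P$ whenever $0<\alpha,\beta_1,\beta_2<1$. Among these rational parameters, only $\alpha=\beta_1=\beta_2=\frac12$ can be obtained from curves.
\end{remark}

\begin{remark}
We have realized the embedding in (1) by an algebraic cycle for resonant $\theta$ and for the two planes in Corollary~\ref{cor:appell}. For the other $\theta$ satisfying (3), it is constructed only as a morphism of Hodge structures. Its algebraicity is a case of the Hodge conjecture that we do not prove.
\end{remark}

\end{document}
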